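\documentclass[reqno,12pt]{amsart}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Gu}{{\mathcal{G}^{(0)}}}
\newcommand{\Gxx}{{\mathcal{G}_{x}^{x}}}
\newcommand{\CcG}{C_{c}(\mathcal{G})}
\newcommand{\CcGu}{C_{c}(\mathcal{G}^{(0)})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip\noindent}

\title[KMS weights without disintegration]{KMS weights on \'etale groupoid $C^{*}$-algebras without disintegration}
\author{Claude}
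\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Christensen's extension of Neshveyev's Theorem, which classifies the KMS weights for the flow defined by a continuous homomorphism $c:\G\to\mathbb{R}$ on a locally compact second countable Hausdorff \'etale groupoid. The states on the isotropy groups are read off from one scalar density, obtained from the Cauchy--Schwarz inequality and the duality of $L^{1}$ and $L^{\infty}$. We use neither Renault's disintegration theorem, nor the classification of KMS states, nor von Neumann algebras.
\end{abstract}

\maketitle

\section{Introduction}
A continuous homomorphism $c:\G\to\mathbb{R}$ on an \'etale groupoid defines a flow on $C^{*}(\G)$, and the equilibrium states of this flow can be described by measure theory. For principal groupoids Renault \cite{Re} identified the $\beta$-KMS states with the probability measures on the unit space that have Radon--Nikodym cocycle $e^{-\beta c}$. Neshveyev \cite{N} showed that in general one must add a field of states on the isotropy groups. When the unit space is not compact, infinite measures occur as well, and they correspond to KMS weights. This was proved for totally disconnected unit spaces by Christensen and Thomsen \cite{CT1}, and in general by Christensen in the main theorem of \cite{C}, Theorem 6.3.

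The proof in \cite{C} extends the weight to a von Neumann algebra to see that it is finite on $\CcG$. It then applies Neshveyev's Theorem to an increasing sequence of open subgroupoids and glues the resulting fields. Neshveyev's Theorem in turn rests on Renault's disintegration theorem. Recently Neshveyev \cite{N2} gave a streamlined account of the disintegration theorem for \'etale groupoids and applied it to KMS states and weights, for a wider class of groupoids than we consider. That route still passes through measurable fields of Hilbert spaces, decomposable operators and Borel actions of $\G$.

Here we prove Christensen's theorem, stated in full as Theorem \ref{tmain}, without any of these tools. We will
\begin{itemize}
\item show by two inequalities in $C^{*}(\G)$ that a KMS weight is finite on $\CcG$ and determined by its values there,
\item represent these values by a bounded Borel function $\Phi$ on $\G$, whose restrictions to the isotropy groups are the required states, and
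\item translate the KMS condition into quasi-invariance of the measure and the identity $\Phi(hl)=\Phi(lh)$.
\end{itemize}

Two results carry the argument. The first is Proposition \ref{pfinite} in Section \ref{sfinite}, which reduces the problem to $\CcG$. The second is Proposition \ref{pdensity} in Section \ref{sdensity}, which takes the place of the disintegration theorem. Its main point is the one-line estimate \eqref{eL1}. Since this estimate holds equally for infinite measures, no exhaustion by subgroupoids and no gluing is needed. Beyond the elementary facts in Section \ref{sback}, we use only the Riesz representation theorem, the duality $(L^{1})^{*}=L^{\infty}$, the convergence theorems for integrals, and the GNS construction for discrete groups.

Several ingredients come from earlier work. Lemma \ref{lind} is the induction argument in the proof of Theorem 1.1 in \cite{N}, and Step 1 in Section \ref{smain} rearranges the calculation in the proof of Theorem 1.3 there. The use of local units in Proposition \ref{pfinite} and in Step 3 is modelled on Proposition 3.1 and Lemma 4.3 in \cite{C}. We claim no priority for these auxiliary facts about weights, and we have not compared them with their counterparts in the last section of \cite{N2}.

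The closest precedent we know for \eqref{eL1} is the absolute continuity argument of Kawamura, Takemoto and Tomiyama \cite{KTT}. Li and Zhang \cite{LZ} and Miller and Scarparo \cite{MS} developed it for groupoids, to prove that an essentially free measure extends to only one trace. We use this kind of estimate for arbitrary isotropy, and keep the density that it produces. Another related approach is due to Christensen and Thomsen \cite{CT2}, who follow Ursu \cite{U} in describing KMS states by completely positive maps into $L^{\infty}(\Gu,\mu)$. Their passage from such maps to fields of states uses Theorem 1.1 in \cite{N}. Finally, viewing KMS weights as measures of positive type on $\G$ goes back to \cite{Re}, and positive definite Borel functions on groupoids are studied in \cite{RW}.

\section{Background}\label{sback}
This section fixes notation. The elementary facts about groupoid $C^{*}$-algebras can be found in \cite{Sims}.

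\subsection{$C^{*}$-dynamical systems}
Let $\alpha$ be a continuous $1$-parameter group of automorphisms of a $C^{*}$-algebra $\A$, and let $z\in\mathbb{C}$. An element $a$ belongs to $D(\alpha_{z})$ if $t\mapsto\alpha_{t}(a)$ has a continuous extension $F$ to the closed horizontal strip between $\mathbb{R}$ and $z$ which is analytic in the interior. In that case $\alpha_{z}(a):=F(z)$. Left and right multiplication by an $\alpha$-fixed element preserve $D(\alpha_{z})$ and commute with $\alpha_{z}$.

The Gaussian averages
\begin{equation*}
R_{m}(a)=\frac{m}{\sqrt{\pi}}\int_{\mathbb{R}}e^{-m^{2}t^{2}}\alpha_{t}(a)\,dt
\end{equation*}
converge to $a$ as $m\to\infty$. They lie in $D(\alpha_{z})$, and $\alpha_{z}R_{m}(a)$ is given by the same integral with $e^{-m^{2}(t-z)^{2}}$ in place of $e^{-m^{2}t^{2}}$. In particular $\alpha_{z}R_{m}$ is a bounded operator on $\A$. Applying $R_{m}$ to $F$ shows that $\alpha_{z}R_{m}(a)=R_{m}\alpha_{z}(a)$ when $a\in D(\alpha_{z})$.

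\subsection{Groupoid $C^{*}$-algebras}\label{sgroupoid}
From now on $\G$ is a locally compact second countable Hausdorff \'etale groupoid with unit space $\Gu$. We write $\G_{x}=s^{-1}(x)$, $\G^{x}=r^{-1}(x)$ and $\Gxx=\G_{x}\cap\G^{x}$. A \emph{bisection} is an open set on which $r$ and $s$ are injective. The space $\CcG$ is a $*$-algebra under
\begin{equation*}
(f_{1}f_{2})(g)=\sum_{hl=g}f_{1}(h)f_{2}(l),\qquad f^{*}(g)=\overline{f(g^{-1})},
\end{equation*}
and $\A:=C^{*}(\G)$ is its completion in the supremum of the norms of all its $*$-representations. Pointwise products are written with a dot. For $k\in\CcGu$ we have $kf=(k\circ r)\cdot f$ and $fk=(k\circ s)\cdot f$. If $f$ is supported in a bisection, then $f^{*}f$ and $ff^{*}$ lie in $\CcGu$ and $\|f\|=\|f\|_{\infty}$. By partitions of unity such functions span $\CcG$, and uniform convergence with supports in a fixed compact set implies norm convergence.

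Fix an increasing sequence $\{E_{n}\}$ in $\CcGu$ with $0\leq E_{n}\leq1$ such that, on each compact subset of $\Gu$, eventually $E_{n}=1$. Each $f\in\CcG$ satisfies $E_{n}f=f=fE_{n}$ for large $n$, so $\{E_{n}\}$ is an approximate identity for $\A$.

We also fix a countable set $\T\subseteq\CcG$ of test functions. Take a countable basis of relatively compact bisections, and for each pair $V,W$ in it with $\overline{V}\subseteq W$ choose $f_{V,W}\in C_{c}(W)$ equal to $1$ on $V$. These sets $V$ cover $\G$, and for $g\in V$ the restriction of $f_{V,W}$ to $\G_{s(g)}$ is $\delta_{g}$. Let $\T$ be the span of the $f_{V,W}$ over $\mathbb{Q}(i)$. Then for every $x\in\Gu$,
\begin{equation}\label{etest}
\text{each finitely supported }b:\G_{x}\to\mathbb{Q}(i)\text{ equals }f|_{\G_{x}}\text{ for some }f\in\T.
\end{equation}

A Borel measure on $\Gu$ or $\G$ is \emph{regular} if it is finite on compact sets. A regular Borel measure $\mu$ on $\Gu$ defines two regular Borel measures on $\G$ by
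\begin{equation*}
\mu_{s}(B)=\int_{\Gu}|B\cap\G_{x}|\,d\mu(x),\qquad\mu_{r}(B)=\int_{\Gu}|B\cap\G^{x}|\,d\mu(x).
\end{equation*}
Thus $B$ is $\mu_{s}$-null exactly when $s(B)$ is $\mu$-null, and likewise for $r$. One calls $\mu$ \emph{quasi-invariant with Radon--Nikodym cocycle} $\kappa>0$ if $d\mu_{r}=\kappa\,d\mu_{s}$.

Fix a continuous homomorphism $c:\G\to\mathbb{R}$ and a number $\beta\in\mathbb{R}$. Let $\alpha=\alpha^{c}$ be the $1$-parameter group on $\A$ with $\alpha_{t}(f)=e^{itc}\cdot f$ for $f\in\CcG$, and put
\begin{equation*}
\sigma=\alpha_{-i\beta/2}.
\end{equation*}
The group $\alpha$ fixes $\CcGu$ pointwise. For $f\in\CcG$ we have $\sigma(f)=e^{\beta c/2}\cdot f$ and $R_{m}(f)=e^{-c^{2}/4m^{2}}\cdot f$. The next lemma is a standard fact about cores \cite{Ku}.

\begin{lemma}\label{lcore}
The set $\{(f,\sigma(f)):f\in\CcG\}$ is norm dense in the graph of $\sigma$.
\end{lemma}

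\begin{proof}
Let $a\in D(\sigma)$. Since $R_{m}$ and $\sigma R_{m}$ are bounded and $R_{m}$ preserves the dense subspace $\CcG$, the closure of the set contains $(R_{m}(a),\sigma R_{m}(a))=(R_{m}(a),R_{m}\sigma(a))$. Let $m\to\infty$.
\end{proof}

\subsection{KMS weights}
A \emph{weight} is an additive and positively homogeneous map $\psi:\A_{+}\to[0,\infty]$. It extends linearly to the span $\mathcal{M}_{\psi}$ of the positive elements on which it is finite. It is \emph{proper} if it is lower semi-continuous and finite on a dense subset of $\A_{+}$. We use the same definition of KMS weights as \cite{C}, which allows $\psi=0$.

\begin{defn}
A proper weight $\psi$ is a \emph{$\beta$-KMS weight} for $\alpha$ if $\psi\circ\alpha_{t}=\psi$ for all $t\in\mathbb{R}$ and
\begin{equation}\label{eKMS}
\psi(a^{*}a)=\psi(\sigma(a)\sigma(a)^{*})\quad\text{for all }a\in D(\sigma).
\end{equation}
\end{defn}

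\section{KMS weights and compactly supported functions}\label{sfinite}
In this section we show that a KMS weight can be recovered from a linear functional on $\CcG$.

\begin{prop}\label{pfinite}
If $\psi$ is a $\beta$-KMS weight for $\alpha$, then $\CcG\subseteq\mathcal{M}_{\psi}$. Two $\beta$-KMS weights that agree on $\CcG$ are equal.
\end{prop}

\begin{proof}
We first prove that
\begin{equation}\label{ecut}
\psi(E_{n}aE_{n})\leq\psi(a)\quad\text{for all }a\in\A_{+}.
\end{equation}
We may assume $\psi(a)<\infty$. The set $\{b\in\A:\psi(b^{*}b)\leq\psi(a)\}$ is closed and $\alpha$-invariant, and it is convex because $b\mapsto b^{*}b$ is operator convex. It contains $a^{1/2}$, and hence also the averages $b_{m}=R_{m}(a^{1/2})$. Applying \eqref{eKMS} to $b_{m}E_{n}$ and to $b_{m}$ gives
\begin{equation*}
\psi(E_{n}b_{m}^{*}b_{m}E_{n})=\psi(\sigma(b_{m})E_{n}^{2}\sigma(b_{m})^{*})\leq\psi(\sigma(b_{m})\sigma(b_{m})^{*})=\psi(b_{m}^{*}b_{m})\leq\psi(a),
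\end{equation*}
and \eqref{ecut} follows by lower semi-continuity.

Given $n$, choose $j$ with $E_{j}E_{n}=E_{n}$, and $a\in\A_{+}$ with $\psi(a)<\infty$ and $\|E_{j}-a\|\leq\frac12$. Then
\begin{equation*}
E_{n}^{2}=E_{n}E_{j}E_{n}\leq E_{n}aE_{n}+\tfrac12E_{n}^{2},
\end{equation*}
so $\psi(E_{n}^{2})\leq2\psi(E_{n}aE_{n})<\infty$ by \eqref{ecut}. Hence $E_{n}\A E_{n}\subseteq\mathcal{M}_{\psi}$ for all $n$, and in particular $\CcG\subseteq\mathcal{M}_{\psi}$.

The functional $a\mapsto\psi(E_{n}aE_{n})$ on $\A$ is positive, hence bounded, so it is determined by $\psi|_{\CcG}$. Finally, \eqref{ecut} and lower semi-continuity give $\psi(a)=\lim_{n}\psi(E_{n}aE_{n})$ for every $a\in\A_{+}$.
\end{proof}

\section{Fields of states as densities}\label{sdensity}
Let $u_{g}$, $g\in\Gxx$, be the canonical unitaries in $C^{*}(\Gxx)$. Given a state $\varphi_{x}$ on $C^{*}(\Gxx)$, put
\begin{equation*}
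\psi_{x}(f)=\sum_{g\in\Gxx}f(g)\varphi_{x}(u_{g}),\qquad f\in\CcG.
\end{equation*}

\begin{lemma}\label{lind}
The functional $\psi_{x}$ extends to a state on $\A$.
\end{lemma}

\begin{proof}
Let $(H,\rho,\xi)$ be the GNS triple of $\varphi_{x}$ and let $O=r(\G_{x})$. For $y\in O$ choose $t_{y}\in\G_{x}\cap\G^{y}$, with $t_{x}=x$. Then $\theta(g)=t_{r(g)}^{-1}gt_{s(g)}$ is a homomorphism from the groupoid $s^{-1}(O)$ to $\Gxx$. On $\ell^{2}(O)\otimes H$ define
\begin{equation*}
\pi(f)(\delta_{y}\otimes\eta)=\sum_{g\in\G_{y}}f(g)\,\delta_{r(g)}\otimes\rho(u_{\theta(g)})\eta.
\end{equation*}
If $f$ is supported in a bisection, then $\pi(f)$ maps the subspaces $\delta_{y}\otimes H$ into mutually orthogonal subspaces, so $\|\pi(f)\|\leq\|f\|_{\infty}$. Thus every $\pi(f)$ is bounded, and $\pi$ is a $*$-representation of $\CcG$ because $\theta$ is a homomorphism. The vector functional of the unit vector $\delta_{x}\otimes\xi$ extends $\psi_{x}$, and $\psi_{x}(E_{n})\to1$.
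\end{proof}

\begin{defn}[\cite{N}]
Let $\mu$ be a regular Borel measure on $\Gu$. A family $\{\varphi_{x}\}_{x\in\Gu}$ of states $\varphi_{x}$ on $C^{*}(\Gxx)$ is a \emph{$\mu$-measurable field of states} if $x\mapsto\psi_{x}(f)$ is $\mu$-measurable for all $f\in\CcG$. Fields that agree $\mu$-a.e.\ are identified. We refer to $(\mu,\{\varphi_{x}\})$ as a \emph{pair}.
\end{defn}

We encode a field by the function $\Phi:\G\to\mathbb{C}$ given by
\begin{equation*}
\Phi(g)=\begin{cases}\varphi_{x}(u_{g})&\text{if }g\in\Gxx,\\0&\text{if }r(g)\neq s(g).\end{cases}
\end{equation*}
Recall that the states on the $C^{*}$-algebra of a discrete group correspond to the positive definite functions with value $1$ at the identity. Two fields agree $\mu$-a.e.\ exactly when their functions agree $\mu_{s}$-a.e.

If $\Phi$ is Borel, then so is each function $x\mapsto\psi_{x}(f)$. Conversely, given a $\mu$-measurable field, choose a Borel null set outside which $x\mapsto\psi_{x}(f)$ is Borel for all $f\in\T$, and replace $\varphi_{x}$ by the canonical trace on that set. The new function $\Phi$ is Borel, because $\Phi(g)=\psi_{s(g)}(f_{V,W})$ for $g\in V$. We therefore always take $\Phi$ to be Borel. Each pair defines a functional on $\CcG$ by
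\begin{equation}\label{eomega}
\omega(f)=\int_{\Gu}\psi_{x}(f)\,d\mu(x)=\int_{\G}f\cdot\Phi\,d\mu_{s}.
\end{equation}

\begin{prop}\label{pdensity}
Let $\omega$ be a linear functional on $\CcG$ such that $\omega(f^{*}f)\geq0$ and $\omega(kf)=\omega(fk)$ for all $f\in\CcG$ and $k\in\CcGu$. Then \eqref{eomega} holds for exactly one pair.
\end{prop}

\begin{proof}
The restriction of $\omega$ to $\CcGu$ is positive, so it is integration against a unique regular Borel measure $\mu$.

Let $f$ be supported in a bisection. Put $v=f/|f|^{1/2}$, with $v=0$ where $f=0$, and $k=(v^{*}v)^{1/2}\in\CcGu$. Then $f=vk$, so $\omega(f)=\omega(kv)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eL1}
|\omega(f)|\leq\omega(k^{2})^{1/2}\,\omega(v^{*}v)^{1/2}=\omega(v^{*}v)=\int_{\G}|f|\,d\mu_{s}.
\end{equation}
By a partition of unity, $|\omega(f)|\leq\int|f|\,d\mu_{s}$ for all $f\in\CcG$. As $\mu_{s}$ is $\sigma$-finite, there is a bounded Borel function $\Phi$ on $\G$, unique $\mu_{s}$-a.e., with
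\begin{equation*}
\omega(f)=\int_{\G}f\cdot\Phi\,d\mu_{s}\quad\text{for all }f\in\CcG.
\end{equation*}
The uniqueness of $\mu$ and $\Phi$ shows that there is at most one pair. It remains to see that $\Phi$ comes from a field of states.

Since $\mu_{s}$ restricts to $\mu$ on $\Gu$, we have $\Phi=1$ a.e.\ on $\Gu$. The identity $\omega(kf)=\omega(fk)$ says that $(k\circ r-k\circ s)\cdot\Phi=0$ a.e., and countably many $k\in\CcGu$ separate the points of $\Gu$. Hence $\Phi=0$ a.e.\ on $\{g:r(g)\neq s(g)\}$. After changing $\Phi$ on a null set, both statements hold everywhere.

Put $\omega_{x}(f)=\sum_{g\in\Gxx}f(g)\Phi(g)$. For $f\in\CcG$ and real-valued $k\in\CcGu$,
\begin{equation*}
\int_{\Gu}k(x)^{2}\,\omega_{x}(f^{*}f)\,d\mu(x)=\omega\big((fk)^{*}(fk)\big)\geq0.
\end{equation*}
So there is a Borel null set $N$ such that $\omega_{x}(f^{*}f)\geq0$ for all $x\notin N$ and all $f\in\T$. Let $x\notin N$ and let $b:\Gxx\to\mathbb{Q}(i)$ be finitely supported. Extend $b$ by zero to $\G_{x}$, and use \eqref{etest} to find $f\in\T$ with $f|_{\G_{x}}=b$. Then
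\begin{equation*}
\sum_{g,h\in\Gxx}\overline{b(g)}\,b(h)\,\Phi(g^{-1}h)=\omega_{x}(f^{*}f)\geq0.
\end{equation*}
Thus $\Phi|_{\Gxx}$ is positive definite, and it defines a state $\varphi_{x}$. For $x\in N$ let $\varphi_{x}$ be the canonical trace. This field is $\mu$-measurable and satisfies \eqref{eomega}.
\end{proof}

\section{Neshveyev's Theorem for weights}\label{smain}
We can now prove Theorem 6.3 of \cite{C}.

\begin{thm}\label{tmain}
Let $\G$ be a locally compact second countable Hausdorff \'etale groupoid, $c:\G\to\mathbb{R}$ a continuous homomorphism and $\beta\in\mathbb{R}$. The $\beta$-KMS weights for $\alpha^{c}$ on $C^{*}(\G)$ are in bijection with the pairs $(\mu,\{\varphi_{x}\}_{x\in\Gu})$, consisting of a regular Borel measure on $\Gu$ and a $\mu$-measurable field of states, for which
\begin{enumerate}
\item\label{c1} $\mu$ is quasi-invariant with Radon--Nikodym cocycle $e^{-\beta c}$;
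\item\label{c2} for $\mu$-a.e.\ $x$, we have $\varphi_{x}(u_{g})=\varphi_{r(h)}(u_{hgh^{-1}})$ for all $g\in\Gxx$ and $h\in\G_{x}$;
\item\label{c3} for $\mu$-a.e.\ $x$, we have $\varphi_{x}(u_{g})=0$ for all $g\in\Gxx$ with $c(g)\neq0$.
\end{enumerate}
The weight $\psi$ of such a pair satisfies $\CcG\subseteq\mathcal{M}_{\psi}$, and it is the only $\beta$-KMS weight with
\begin{equation}\label{emain}
\psi(f)=\int_{\Gu}\sum_{g\in\Gxx}f(g)\varphi_{x}(u_{g})\,d\mu(x)\quad\text{for all }f\in\CcG.
\end{equation}
\end{thm}

Under \eqref{c1} the measures $\mu_{r}$ and $\mu_{s}$ have the same null sets, so \eqref{c2} is unaffected by changing the field on a $\mu$-null set.

\begin{proof}
Write $\sigma^{-1}(f)=e^{-\beta c/2}\cdot f=\sigma(f^{*})^{*}$ for $f\in\CcG$. By polarisation, a linear functional $\omega$ on $\CcG$ satisfies $\omega(f^{*}f)=\omega(\sigma(f)\sigma(f)^{*})$ for all $f$ if and only if
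\begin{equation}\label{epol}
\omega(f_{1}f_{2})=\omega\big(\sigma(f_{2})\sigma^{-1}(f_{1})\big)\quad\text{for all }f_{1},f_{2}\in\CcG.
\end{equation}

\step{Step 1: The KMS condition on $\CcG$.}%
Let $\omega$ be the functional \eqref{eomega} of an arbitrary pair. We claim that \eqref{c1}--\eqref{c3} hold if and only if $\omega$ is $\alpha$-invariant and satisfies \eqref{epol}.

Invariance means that $(e^{itc}-1)\cdot\Phi=0$ $\mu_{s}$-a.e.\ for each $t$. Taking $t$ rational, we see that this is equivalent to $c\cdot\Phi=0$ $\mu_{s}$-a.e., which is \eqref{c3}. For $f$ supported in a bisection, \eqref{epol} with $f_{1}=f^{*}$ and $f_{2}=f$ reads
\begin{equation*}
\int_{\G}|f|^{2}\,d\mu_{s}=\int_{\G}|f|^{2}\cdot e^{\beta c}\,d\mu_{r},
\end{equation*}
so \eqref{epol} implies \eqref{c1}. It therefore suffices to assume \eqref{c1} and \eqref{c3} and show that \eqref{epol} is equivalent to \eqref{c2}.

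For $h\in\G$ put $L(h)=\G_{r(h)}\cap\G^{s(h)}$. Expanding the convolutions gives
\begin{align*}
\omega(f_{1}f_{2})&=\int_{\G}f_{1}(h)\sum_{l\in L(h)}f_{2}(l)\,\Phi(hl)\,d\mu_{r}(h),\\
\omega\big(\sigma(f_{2})\sigma^{-1}(f_{1})\big)&=\int_{\G}f_{1}(h)\sum_{l\in L(h)}f_{2}(l)\,\Phi(lh)\,e^{\beta(c(l)-c(h))/2}\,d\mu_{s}(h).
\end{align*}
The sums are locally bounded Borel functions of $h$, as one sees by taking $f_{2}$ supported in a bisection. By \eqref{c3}, for $\mu_{s}$-a.e.\ $h$ we have $c(l)=-c(h)$ whenever $\Phi(lh)\neq0$. So the exponential may be replaced by $e^{-\beta c(h)}$, and $e^{-\beta c}\,d\mu_{s}=d\mu_{r}$ by \eqref{c1}. Hence \eqref{epol} holds if and only if, for each $f_{2}\in\CcG$,
\begin{equation*}
\sum_{l\in L(h)}f_{2}(l)\big(\Phi(hl)-\Phi(lh)\big)=0\quad\text{for a.e.\ }h.
\end{equation*}
Since $\T$ is countable and satisfies \eqref{etest}, this holds if and only if, for a.e.\ $h$, we have $\Phi(hl)=\Phi(lh)$ for all $l\in L(h)$. Substituting $l=gh^{-1}$ with $g\in\G_{s(h)}^{s(h)}$ turns this into \eqref{c2}.

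\step{Step 2: From a weight to a pair.}%
Let $\psi$ be a $\beta$-KMS weight. By Proposition \ref{pfinite} it restricts to a linear functional $\omega$ on $\CcG$, which is positive, $\alpha$-invariant and satisfies \eqref{epol}. For $k\in\CcGu$ and $f\in\CcG$, equation \eqref{epol} gives $\omega(kf)=\omega(\sigma(fk))$. Taking $k=E_{n}$ with $n$ large shows that $\omega\circ\sigma=\omega$, and hence $\omega(kf)=\omega(fk)$ for all $k$.

By Proposition \ref{pdensity} there is exactly one pair for which \eqref{emain} holds, and it satisfies \eqref{c1}--\eqref{c3} by Step 1. By Proposition \ref{pfinite} no other $\beta$-KMS weight satisfies \eqref{emain} for this pair. We have thus defined an injective map from weights to pairs, and it remains to prove that it is onto.

\step{Step 3: From a pair to a weight.}%
Take a pair satisfying \eqref{c1}--\eqref{c3}, and let $\psi_{x}$ be the states from Lemma \ref{lind}. The function $x\mapsto\psi_{x}(a)$ is Borel for $a\in\CcG$, and by density for all $a\in\A$. Define a weight by
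\begin{equation*}
\psi(a)=\int_{\Gu}\psi_{x}(a)\,d\mu(x),\qquad a\in\A_{+}.
\end{equation*}
It is lower semi-continuous by Fatou's lemma. It is $\alpha$-invariant because, by \eqref{c3}, almost every $\psi_{x}$ is. The identity $\psi_{x}(E_{n}aE_{n})=E_{n}(x)^{2}\psi_{x}(a)$ holds on $\CcG$, hence on $\A$. Therefore $E_{n}\A E_{n}\subseteq\mathcal{M}_{\psi}$ and
\begin{equation*}
\psi(E_{n}aE_{n})=\int_{\Gu}E_{n}(x)^{2}\,\psi_{x}(a)\,d\mu(x)\quad\text{for all }a\in\A.
\end{equation*}
In particular $\psi$ is proper, $\CcG\subseteq\mathcal{M}_{\psi}$, and \eqref{emain} holds.

To verify \eqref{eKMS}, put
\begin{equation*}
Q_{n}(a)=\psi(E_{n}a^{*}E_{n}^{2}aE_{n})=\int_{\Gu}E_{n}(x)^{2}\,\psi_{x}(a^{*}E_{n}^{2}a)\,d\mu(x),\qquad a\in\A.
\end{equation*}
Each $Q_{n}$ is norm continuous, and $Q_{n}(a)\to\psi(a^{*}a)$ by monotone convergence. For $f\in\CcG$, Step 1 shows that \eqref{eKMS} holds for $E_{n}fE_{n}$, that is, $Q_{n}(f)=Q_{n}(\sigma(f)^{*})$. By Lemma \ref{lcore} it follows that $Q_{n}(a)=Q_{n}(\sigma(a)^{*})$ for all $a\in D(\sigma)$. Letting $n\to\infty$ gives \eqref{eKMS}. So $\psi$ is a $\beta$-KMS weight, and Step 2 assigns the given pair to it.
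\end{proof}

\begin{remark}
The weight in Step 3 satisfies $\sup\{\psi(a):0\leq a\leq1\}=\mu(\Gu)$. Restricting to probability measures therefore gives a proof of Neshveyev's original theorem for KMS states as well.
\end{remark}

\end{document}
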